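\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\X{\mathcal{X}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\def\ul{\mathrm{ul}}
\def\loc{\mathrm{loc}}
\def\Im{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\bf On a quadratic nonlinear Schr\"odinger equation:\\ the exact class of initial data\\ and unconditional uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract}\quad
We consider the equation
$$
iu_t+u_{xx}=u\bar u
$$
on the line, and admit as a solution any locally square integrable function that satisfies it in the sense of distributions. We prove that a distribution $u_0$ is the datum of a solution on a strip around $t=0$ if and only if $e^{it\partial_x^2}u_0$ is uniformly locally square integrable on such a strip. The solution is unique, with no condition at infinity, and the free evolution determines its lifetime up to absolute constants. In particular, the problem is locally well-posed in a Banach space which contains $H^{-1/2}(\R)$, $L^2(\mathbb T)$ and the spaces $H^{s,a}(\R)$ of Li and Wu for all $s\ge-\frac12$, $0\le a<\frac12$. There is no solution if $u_0\notin H^{-1/2}_{\loc}$, and the problem is ill-posed on the segment $a=\frac12$.}

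\medskip
\noindent{\small{\bf MR Subject Classification:}\quad 35Q55}

\section{Introduction}

The subject of this paper is the initial value problem (IVP)
\begin{equation}\label{NLS}
iu_t+u_{xx}=u\bar u,\qquad u(0,x)=u_0(x),\qquad x\in\R,
\end{equation}
with rough data. Local well-posedness in $L^2(\R)$ goes back to Tsutsumi \cite{T}, and in $L^2(\mathbb T)$ to Bourgain \cite{Bo}. Kenig, Ponce and Vega \cite{KPV96} reached $H^s(\R)$, $s>-\frac14$. The endpoint $s=-\frac14$ is due to Kishimoto and Tsugawa \cite{KT}, Li and Wu \cite{LW} and Wang \cite{W}. Below it the problem is ill-posed \cite{KT,LW}, by the method of Bejenaru and Tao \cite{BT}, and there is norm inflation \cite{IU,K19}.

This ill-posedness comes from a transfer to very low frequencies. For that reason Li and Wu \cite{LW} used the norms
$$
\|f\|_{H^{s,a}}=\big\|\big(|\xi|^a\mathbf 1_{|\xi|\le1}+|\xi|^s\mathbf 1_{|\xi|>1}\big)\hat f\big\|_{L^2},\qquad s\le0\le a .
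$$
They proved local well-posedness for $a<\frac12$, $s\ge-\frac14-\frac a2$, and ill-posedness for $s<-\frac14-\frac a2$ or $a>\frac12$. The segment $a=\frac12$, $-\frac12\le s\le0$ was left open in their paper. Sharp well-posedness and ill-posedness results in the same scale were also obtained in \cite{KT}. These theorems provide solutions for all data in $H^s$, $s>-\frac12$, but not for $s=-\frac12$, and uniqueness holds in modified Bourgain spaces. Kishimoto \cite{K13} reached $H^{-1/2}$ for the ``good'' Boussinesq equation. There the nonlinearity carries the multiplier $\xi^2/(1+\xi^2)$, which suppresses the transfer to very low frequencies.

Our aim is to find all the data for which \eqref{NLS} can be solved. We use the widest class in which $u\bar u$ is a locally integrable function. A \emph{solution} on a time interval $J\ni0$ is a function $u\in L^2_{\loc}(J\times\R)$ which satisfies the equation in distributions in the interior, and has $u(0)=u_0$. The trace exists because the equation gives $u\in C(J;H^{-2}_{\loc})$. The first result limits what is possible.

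\begin{thm}[Non-existence]\label{t1}
{\rm(1)} Every solution on $J$ belongs to $C(J;H^{-1/2}_{\loc})$. Consequently, if $s<-\frac12$ and $0\le a<\frac12$, the data in a dense $G_\delta$ subset of $H^{s,a}$ have no solution on any interval $[0,T]$.

{\rm(2)} There are Schwartz functions $g_n$, tending to $0$ in $H^{s,a}$ for all $s\le0$ and $a\ge\frac12$, with the following property. For any $u_0\in\mathscr D'(\R)$ and $T>0$, the datum $u_0+g_n$ has no solution on $[0,T]$ when $n$ is large.
\end{thm}

Part (2) covers the segment $a=\frac12$. It is a quick consequence of the test function method used by Ikeda and Wakasugi \cite{IW}; the substance of the theorem is part (1).

All the remaining exponents are admissible. With Littlewood--Paley projections $P_N$, $N=1,2,4,\dots$, define the space $\B$ by
$$
\|f\|_{\B}^2=\sum_N\|P_Nf\|_{(N)}^2,\qquad \|f\|_{(N)}^2=\sup_{y\in\R}\frac1N\int_y^{y+N}|f|^2\,dx .
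$$
Then $H^{-1/2}(\R)$, $L^2(\mathbb T)$ and $B^0_{\infty,2}(\R)$ embed in $\B$. So does $H^{s,a}$ for $s\ge-\frac12$, $0\le a<\frac12$, because $\|P_1f\|_{L^\infty}\lesssim\|\hat f\|_{L^1(-2,2)}\lesssim\|f\|_{H^{s,a}}$.

\begin{thm}\label{t2}
The IVP \eqref{NLS} is locally well-posed in $\B$. More precisely, for $R>0$ there is $\delta\sim(1+R)^{-2}$ such that each $u_0$ with $\|u_0\|_\B\le R$ has exactly one solution on $[-\delta,\delta]$. It belongs to $C([-\delta,\delta];\B)$ and depends on $u_0$ in a Lipschitz way.
\end{thm}

This is compatible with the ill-posedness in $H^{s,a}$ for $-\frac12\le s<-\frac14-\frac a2$, since $\B$ requires boundedness, but no decay, of the low frequencies.

The space $\B$ is not yet the exact class. Let $S(t)=e^{it\partial_x^2}$ and
$$
\Lambda_T(u_0)=\sqrt T\,\sup_{y\in\R}\int_0^T\!\!\int_{|x-y|\le\sqrt T}|S(t)u_0|^2\,dx\,dt .
$$
Define $\Lambda^*_T(u_0)$ in the same way with $\int_{-T}^T$ in place of $\int_0^T$. The value is $\infty$ if $u_0$ is not tempered or $S(t)u_0$ is not square integrable on these boxes.

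\begin{thm}\label{t3}
There is an absolute constant $\varepsilon_0\in(0,1)$ for which the following hold.

{\rm(1)} If $\Lambda_{200T}(u_0)\le\varepsilon_0$, there is a solution on $[0,T]$. For two such data,
$$
T\sup_x\int_0^T|u-v|^2\,dt\lesssim\Lambda_{200T}(u_0-v_0).
$$

{\rm(2)} If $\Lambda_{T_0}(u_0)<\infty$ for some $T_0>0$, there is at most one solution on any interval $[0,T)$.

{\rm(3)} If there is a solution on $[0,200T]$ with
$\sqrt T\sup_y\int_0^{200T}\!\int_{|x-y|\le\sqrt T}|u|^2\le A$, then $\Lambda_T(u_0)\le C(A)$.
\end{thm}

On a two-sided time interval the hypothesis in (3) is automatic. This gives our main result, in which nothing is assumed about the datum.

\begin{thm}\label{t4}
Let $u_0\in\mathscr D'(\R)$. The IVP \eqref{NLS} has a solution on some interval $(-T,T)$ if and only if $\Lambda^*_{T'}(u_0)<\infty$ for some $T'>0$. On each such interval the solution is unique. The supremum $T^*(u_0)$ of these $T$ satisfies, with absolute constants,
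$$
T^*(u_0)\sim\sup\{T>0:\ \Lambda_T^*(u_0)\le1\}.
$$
\end{thm}

For example, a periodic distribution is such a datum exactly when it belongs to $L^2(\mathbb T)$. Measuring data by a local $L^2$ norm of their free evolution is an idea of Koch and Tataru \cite{KoT} for the Navier--Stokes equations. Exact solvability criteria, and uniqueness without conditions at infinity, are classical for certain semilinear equations with a maximum principle \cite{BP,Br}.

The proofs use no Bourgain spaces. They rest on three facts. First, the Fourier transform of $\int|w|^2dt$ decays like $1/|k|$ when $w$ solves the linear equation with an integrable source. This places every solution locally in $L^\infty_xL^2_t$. Second, at high frequency $u\bar v$ acts as the product of $u$ with a bounded potential, up to an error which gains a power of the frequency. Here we use a normal form in the sense of Shatah \cite{Sh}; normal forms were applied to rough quadratic Schr\"odinger equations by Oh and Stefanov \cite{OS}. Third, a bounded potential changes the flux of a wave by at most a constant factor. This follows from the classical weighted mass identity.

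\medskip
\noindent{\bf Some notations.} We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Put
$$
L=i\partial_t+\partial_x^2,\qquad \I_{t_1}G(t)=-i\int_{t_1}^tS(t-t')G(t')\,dt',\qquad\I=\I_0 .
$$
Fix a smooth even $\psi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The letters $M,N,N_1,K$ denote dyadic numbers $\ge1$. With $D=-i\partial_x$, let $P_{\le N}=\psi(D/N)$, $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$. For $N\ge2$, $P_N^\pm$ is the part of $P_N$ with $\pm\xi>0$. We write $\tilde P_N$ for any multiplier $m(D/N)$ with a fixed $m\in C_c^\infty$, where $m$ vanishes near $0$ if $N\ge2$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Finally, $I_y=[y-1,y+1]$ and
$$
\|G\|_{L^p_{\ul}L^q_t}=\sup_y\|G\|_{L^p_x(I_y)L^q_t(J)},\qquad L^p_{\ul}=L^p_{\ul}L^p_t .
$$
We also write $L^p_{\ul}$ for the analogous norm of a function of $x$ alone. By Young's inequality, $\tilde P_N$ maps $L^p_{\ul}L^q_t$ to $L^r_{\ul}L^q_t$ with norm $O(N^{1/p-1/r})$ for $r\ge p$.

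Section 2 introduces the working spaces and Section 3 contains the linear estimates. In Section 4 we prove the regularity of solutions, state the key bilinear estimate, and deduce existence and uniqueness. The necessary conditions are proved in Section 5, and the bilinear estimate in Section 6.

\section{Construction of the working spaces}

Unless stated otherwise, time norms are taken over $J=[0,T]$ with $1\le T\le200$. Define $Z=Z(J)$ and $E_M$ by
$$
\|u\|_Z=\|u\|_{L^\infty_xL^2_t}+\|Lu\|_{L^\infty_xL^1_t},\qquad
\|w\|_{E_M}=\|w\|_{L^\infty_xL^2_t}+\sup_{t\in J}\|w(t)\|_{(M)} .
$$

We also need to measure the mass of the waves that will reach a given point. Fix smooth nonincreasing functions $h,\theta:\R\to[0,1]$ such that
\begin{gather*}
h=1\text{ on }(-\infty,-2],\qquad h=0\text{ on }[2,\infty),\qquad h'<0\text{ on }[-1,1],\\
\theta=1\text{ on }(-\infty,2],\qquad\theta=0\text{ on }[3,\infty).
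\end{gather*}
For $M\ge64$, $y\in\R$ and $0\le t\le1$, let
$$
\M^\pm_{M,y}(t,f)=\frac1M\int h\big(\pm(x-y)\big)\,\theta\Big(t\mp\frac{x-y}{16M}\Big)\,|f(x)|^2\,dx .
$$
The weight is supported in an interval of length $O(M)$ and equals $1$ on an interval of length $M$. Hence
\begin{equation}\label{cmp}
\|f\|_{(M)}^2\le\sup_y\M^\pm_{M,y}(t,f)\lesssim\|f\|_{(M)}^2 .
\end{equation}
Below, $\sum_{M,\pm}$ runs over $M\ge64$ and both signs. Set
$$
\|f\|_{Y_t}^2=\|P_{\le32}f\|_{L^\infty}^2+\sup_y\sum_{M,\pm}\M^\pm_{M,y}(t,P_M^\pm f).
$$
Our working space is the Banach space $\X$ with norm
$$
\|u\|_\X=\|u\|_{Z([0,1])}+\sup_{0\le t\le1}\|u(t)\|_{Y_t}.
$$

\begin{lem}\label{orth}
{\rm(1)} $\sup_y\sum_{M,\pm}\|P_M^\pm u\|_{L^2(J\times I_y)}^2\lesssim\|u\|_{L^2_{\ul}}^2$.

{\rm(2)} If $w_M^\pm$ has spectrum in $\pm[M/4,4M]$, then
$$
\Big\|\sum_{M,\pm}w_M^\pm\Big\|_{L^2_{\ul}}^2\lesssim\sup_y\sum_{M,\pm}\|w_M^\pm\|_{L^2(J\times I_y)}^2 .
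$$
\end{lem}

\begin{proof}
For (1), apply Plancherel's theorem to $u\mathbf 1_{|x-y|\le2}$. The rest of $u$ contributes $O(M^{-1}\|u\|_{L^2_{\ul}})$ to each norm, by the decay of the kernel. For (2), take a Schwartz function $\chi$ with spectrum in $[-1,1]$ and $|\chi|\ge1$ on $[-1,1]$. The spectra of the functions $\chi(\cdot-y)w_M^\pm$ have bounded overlap, so
$$
\Big\|\chi(\cdot-y)\sum_{M,\pm}w_M^\pm\Big\|_{L^2_{tx}}^2\lesssim\sum_{k\in\mathbb Z}(1+|k|)^{-2}\sum_{M,\pm}\|w_M^\pm\|^2_{L^2(J\times I_{y+k})}.\qedhere
$$
\end{proof}

\section{Some Linear Estimates}

We start from the smoothing and maximal function estimates of \cite{KPV91,KPV93}, in their form for a bounded time interval:
\begin{gather}
\|S(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{H^{-1/2}},\qquad \|S(t)f\|_{L^4_xL^\infty_t}\lesssim\|f\|_{H^{1/4}},\label{k1}\\
\|\partial_x\I G\|_{L^\infty_xL^2_t}\lesssim\|G\|_{L^1_xL^2_t}.\label{k2}
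\end{gather}
The duals of \eqref{k1} give
\begin{equation}\label{k3}
\|\I G\|_{C_tH^{1/2}}\lesssim\|G\|_{L^1_xL^2_t},\qquad\|\I G\|_{C_tH^{-1/4}}\lesssim\|G\|_{L^{4/3}_xL^1_t}.
\end{equation}
We use the Christ--Kiselev lemma \cite{CK} in its version for mixed norms \cite{MR}: if $G\mapsto\int_JK(t,t')G(t')dt'$ is bounded from $L^p_xL^q_t$ to $L^{\tilde p}_xL^{\tilde q}_t$, and $\max(p,q)<\min(\tilde p,\tilde q)$, then so is the operator restricted to $t'<t$. Composing \eqref{k1} with its duals, we obtain
\begin{align}
\|\I\tilde P_MG\|_{L^\infty_xL^2_t}&\lesssim M^{-1/4}\|G\|_{L^{4/3}_xL^1_t},\label{k4}\\
\|\I\tilde P_MG\|_{L^4_xL^\infty_t}&\lesssim\min\big(M^{1/2}\|G\|_{L^{4/3}_xL^1_t},\ M^{-1/4}\|G\|_{L^1_xL^2_t}\big).\label{k5}
\end{align}
By time reflection, the same bounds hold for $\I_{t_1}$, $t_1\in J$.

\begin{lem}\label{local}
Let $\Omega=J\times(-3,3)$, $u\in L^2(\Omega)$, $Lu=F\in L^1(\Omega)$, and fix $\chi\in C_c^\infty(-3,3)$. Write
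$$
\tn z=\|z\|_{L^\infty_xL^2_t}+\|z\|_{C_tH^{-1/2}}+\sup_NN^{-3/4}\|\tilde P_Nz\|_{L^4_xL^\infty_t}.
$$

{\rm(1)} There is $t_1\in J$ such that $\tn{\chi u-\I_{t_1}(\chi F)}\lesssim\|u\|_{L^2(\Omega)}$.

{\rm(2)} $\tn{\chi u}\lesssim\|u\|_{L^2(\Omega)}+\|F\|_{L^{4/3}_xL^1_t(\Omega)}$.
\end{lem}

\begin{proof}
Choose $t_1$ with $\|\chi u(t_1)\|_{L^2}\lesssim\|u\|_{L^2(\Omega)}$. By Duhamel's formula,
$$
\chi u-\I_{t_1}(\chi F)=S(t-t_1)\big(\chi u(t_1)\big)-\I_{t_1}(\chi''u)+2\partial_x\I_{t_1}(\chi'u).
$$
The first two terms are bounded by \eqref{k1} and Minkowski's inequality. For the third, use \eqref{k2}, \eqref{k3} and \eqref{k5} with $\chi'u\in L^1_xL^2_t$. This proves (1). For (2), bound $\I_{t_1}(\chi F)$ by \eqref{k3}, \eqref{k5} and the sum of \eqref{k4} over $M$.
\end{proof}

\begin{cor}\label{corZ}
We have $\|u\|_Z\lesssim\|u\|_{L^2_{\ul}}+\|Lu\|_{L^\infty_xL^1_t}$. If $\|u\|_Z\le1$, then
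\begin{equation}\label{Zb}
\sup_{t,y}\sum_N\frac1N\|\tilde P_Nu(t)\|_{L^2(I_y)}^2\lesssim1,\qquad
\|\tilde P_Nu\|_{L^4_{\ul}L^\infty_t}\lesssim N^{3/4},\qquad\|\tilde P_Nu\|_{L^\infty_{tx}}\lesssim N.
\end{equation}
\end{cor}

\begin{proof}
The first claim is Lemma \ref{local}(2). For \eqref{Zb}, take a partition of unity $\sum_{j\in\mathbb Z}\chi(x-j)=1$ and apply that lemma to each $\chi(\cdot-j)u$. If $|j-y|\ge10$, the $H^{-1/2}$ bound and the decay of the kernel give $|\tilde P_N(\chi(\cdot-j)u)|\lesssim N^{-1}|j-y|^{-2}$ on $J\times I_y$. The first two bounds follow. The third follows from the first by Young's inequality.
\end{proof}

In particular, each $u\in Z$ lies in $C(J;\mathscr S')$ and satisfies $u=S(t)u(0)+\I Lu$.

\begin{lem}\label{EM}
We have $\|S(t)\tilde P_Mf\|_{E_M}\lesssim\|f\|_{(M)}$ and
$$
\|\I\tilde P_MG\|_{E_M}\lesssim\min\big(\|G\|_{L^\infty_xL^2_t},\ M^{1/2}\|G\|_{L^{4/3}_{\ul}L^1_t}\big).
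$$
\end{lem}

\begin{proof}
It suffices to estimate the norms over one interval of length $M$. Let $I$ be the concentric interval of length $CM$, with $C$ large. By non-stationary phase, the kernel of $S(t)\tilde P_M$ is $O(M(M|x|)^{-10})$ for $|t|\le200$, $|x|\ge CM/4$. So the parts of $f$ and $G$ outside $I$ contribute $O(\|f\|_{(M)})$ and $O(\|G\|_{L^1_{\ul}})$ pointwise. For the parts inside $I$, \eqref{k1}, \eqref{k3} and \eqref{k4} give
$$
\|S(t)\tilde P_Mg\|_{E_M}\lesssim M^{-1/2}\|g\|_{L^2},\qquad\|\I\tilde P_MH\|_{E_M}\lesssim M^{-1/4}\|H\|_{L^{4/3}_xL^1_t}.
$$
Now use $\|f\mathbf 1_I\|_{L^2}\lesssim M^{1/2}\|f\|_{(M)}$, together with $\|G\mathbf 1_I\|_{L^1_tL^2_x}\lesssim M^{1/2}\|G\|_{L^\infty_xL^2_t}$ and $\|G\mathbf 1_I\|_{L^{4/3}_xL^1_t}\lesssim M^{3/4}\|G\|_{L^{4/3}_{\ul}L^1_t}$.
\end{proof}

The next lemma compares the incoming mass with the flux, in both directions.

\begin{lem}\label{flux}
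Let $M\ge64$ and $\M=\M^\pm_{M,y}$. Let $w$ be bounded, with spectrum in $\pm[M/4,4M]$, and let $Lw=Uw+G$ with $U,G$ bounded. The following hold with constants depending only on $\|U\|_{L^\infty}$.

{\rm(1)} If $J=[0,1]$, then
$$
\sup_{t\in J}\M(t,w(t))+\|w\|_{L^2(J\times I_y)}^2\lesssim\M(0,w(0))+\int_0^1\M(t,G(t))\,dt+\frac1M\|w\|_{L^\infty_xL^2_t}^2 .
$$

{\rm(2)} If $J=[0,200]$, then
$$
\M(0,w(0))\lesssim\|w\|_{L^2(J\times[y-2,y+2])}^2+\|G\|_{L^\infty_xL^2_t}^2+\frac1M\|w\|_{L^\infty_xL^2_t}^2 .
$$
\end{lem}

\begin{proof}
By symmetry we take the sign $+$ and $y=0$. Put $j=\Im(\bar ww_x)$ and $\mathcal E=\|w\|_{L^\infty_xL^2_t}^2$. Let $\rho(t,x)\ge0$ be smooth and compactly supported in $x$, with $\|\rho_x\|_{L^1_xL^\infty_t}\lesssim1$. We claim that, over any subinterval of $J$,
\begin{equation}\label{gard}
\frac M8\iint\rho|w|^2-C\mathcal E\le\iint\rho j\le8M\iint\rho|w|^2+C\mathcal E .
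\end{equation}
Let $m$ be the multiplier $(\xi-M/8)^{1/2}$, multiplied by a cutoff in $\xi/M$ which equals $1$ on $[\frac14,4]$ and is supported in $(\frac18,8)$. Then
$$
\iint\rho\Big(j-\frac M8|w|^2\Big)=\operatorname{Re}\iint\rho\,\bar w\,m^2w=\iint\rho|mw|^2+\operatorname{Re}\iint\overline{[m,\rho]w}\;mw .
$$
The kernel $k$ of $m$ satisfies $\int|k|\lesssim M^{1/2}$ and $\int|xk|\lesssim M^{-1/2}$. Therefore $\|mw\|_{L^\infty_xL^2_t}\lesssim M^{1/2}\mathcal E^{1/2}$ and $\|[m,\rho]w\|_{L^1_xL^2_t}\lesssim M^{-1/2}\mathcal E^{1/2}$. This proves the lower bound in \eqref{gard}. The upper bound follows in the same way from $(8M-\xi)^{1/2}$.

Consider $\phi=h(x)\theta(t-\tau-\frac x{cM})$, and put $\rho_1=-h'\theta\ge0$, $\rho_2=-h\theta'\ge0$. For fixed $c,\tau$, both are admissible in \eqref{gard}. The equation gives
\begin{equation}\label{mass}
\frac d{dt}\int\phi|w|^2=-2\int\rho_1j+\int\rho_2\Big(\frac2{cM}j-|w|^2\Big)+2\int\phi\Im\big(\bar w(Uw+G)\big).
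\end{equation}
The last term is at most $C\int\phi(|w|^2+|G|^2)$ in absolute value.

For (1), take $c=16$, $\tau=0$, so that $\phi$ is the weight in $\M$. Integrate \eqref{mass} over $[0,t]$. By \eqref{gard}, the first two terms contribute at most $-\frac M4\iint\rho_1|w|^2+C\mathcal E$. Also $\rho_1\gtrsim1$ on $[0,1]\times I_0$. Divide by $M$ and apply Gronwall's inequality.

For (2), take $c=\frac14$, $\tau=190$. Then $\phi(200,\cdot)=0$. Moreover $\phi(0,x)=h(x)$ for $x\ge-48M$, so $\phi(0,\cdot)$ dominates the weight in $\M(0,\cdot)$. Integrate \eqref{mass} over $[t,200]$. By \eqref{gard}, the first two terms contribute at least $-16M\iint\rho_1|w|^2-C\mathcal E$. Here $\rho_1$ is supported in $|x|\le2$, and $\iint\phi|G|^2\lesssim M\|G\|_{L^\infty_xL^2_t}^2$. Divide by $M$ and apply Gronwall's inequality backward in time.
\end{proof}

For a source which is only integrable, Lemma \ref{local}(2) is not available. The following substitute is the source of unconditional uniqueness.

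\begin{lem}\label{fresnel}
Let $G\in L^1(J\times\R)$, $t_1\in J$, and suppose that $w=\I_{t_1}G$ belongs to $L^2_{\ul}$. Then
$$
\|w\|_{L^4_{\ul}L^2_t}\lesssim\|w\|_{L^2_{\ul}}+\|G\|_{L^1_{tx}}.
$$
\end{lem}

\begin{proof}
Treating $t>t_1$ and $t<t_1$ separately, we may assume $t_1=0$. The argument works on $[0,T]$ for any $T>0$. For $\delta>0$ put $w_\delta=e^{\delta\partial_x^2}w\in C_tL^2_x$ and $e_\delta(x)=\int_0^T|w_\delta|^2dt$. For $k\ne0$,
\begin{align*}
\hat e_\delta(k)&=\frac1{2\pi}\int_0^T\!\!\int\hat w_\delta\big(t,\eta+\tfrac k2\big)\overline{\hat w_\delta\big(t,\eta-\tfrac k2\big)}\,d\eta\,dt\\
&=\frac1{2\pi}\int G(\sigma,y)\overline{G(\sigma',y')}\,\kappa\;d\sigma\,dy\,d\sigma'dy',
\end{align*}
where
$$
\kappa=e^{-\delta k^2/2+i(\sigma-\sigma')k^2/4-i(y+y')k/2}\int_{\max(\sigma,\sigma')}^T\int e^{-\beta\eta^2-i\gamma(t)\eta}\,d\eta\,dt,
$$
with $\beta=2\delta-i(\sigma-\sigma')$ and $\gamma(t)=k(2t-\sigma-\sigma')+y-y'$. The inner integral equals $\sqrt{\pi/\beta}\,e^{-\gamma(t)^2/4\beta}$. The substitution $z=\gamma(t)/(2\sqrt\beta)$ gives
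$$
|\kappa|\le\frac{\sqrt\pi}{|k|}\Big|\int_{z_1}^{z_2}e^{-z^2}dz\Big|,
$$
where $z_1,z_2$ lie in the sectors $|\arg(\pm z)|\le\pi/4$. The error function is bounded in these sectors. Hence
$$
|\hat e_\delta(k)|\lesssim|k|^{-1}\|G\|_{L^1}^2,
$$
and Plancherel's theorem gives $\|(1-P_1)e_\delta\|_{L^2}\lesssim\|G\|_{L^1}^2$. On the other hand, $\|P_1e_\delta\|_{L^\infty}\lesssim\|e_\delta\|_{L^1_{\ul}}\le\|w\|_{L^2_{\ul}}^2$. Since $w_\delta\to w$ in $L^2_{\loc}$ as $\delta\to0$, Fatou's lemma completes the proof.
\end{proof}

\section{Regularity, Existence and Uniqueness}

If $u$ is a solution, so are $\bar u(-t,x)$ and
$$
u_\lambda(t,x)=\lambda^2u(\lambda^2t,\lambda x),\qquad\lambda>0 .
$$
Writing $f_\lambda=\lambda^2f(\lambda\,\cdot)$, we have
\begin{equation}\label{scal}
\Lambda_T(f_\lambda)=\Lambda_{\lambda^2T}(f),\qquad\Lambda_{\mu T}(f)\le\sqrt\mu\,\Lambda_T(f)\quad(0<\mu\le1),
\end{equation}
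and the same holds for $\Lambda^*$. We begin with two properties of arbitrary solutions. The first is the test function inequality, as in \cite{IW}.

\begin{lem}\label{test}
Let $u$ be a solution on $[0,T)$, for any $T>0$, and let $0\le\zeta\in C_c^\infty((-\infty,T)\times\R)$. Then
$$
\int_0^T\!\!\int|u|^2\zeta^4\le C_\zeta+2\Im\langle u_0,\zeta(0)^4\rangle,
$$
where $C_\zeta$ depends only on $\zeta$ and is unchanged by translations in $x$.
\end{lem}

\begin{proof}
With $\varphi=\zeta^4$, the equation gives
$$
\iint|u|^2\varphi=\iint u(-i\varphi_t+\varphi_{xx})-i\langle u_0,\varphi(0)\rangle .
$$
Take real parts, and use $|\varphi_t|+|\varphi_{xx}|\lesssim\zeta^2$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{reg}
Every solution on $J$ belongs to $C(J;H^{-1/2}_{\loc})$ and satisfies
$$
\|u\|_{L^\infty_x(I_y)L^2_t}\lesssim A+A^4,\qquad A=\|u\|_{L^2(J\times[y-6,y+6])}.
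$$
In particular, a solution in $L^2_{\ul}$ belongs to $Z$.
\end{prop}

\begin{proof}
Let $|y'-y|\le3$. Apply Lemma \ref{local}(1) around $y'$, with $\chi=1$ on $I_{y'}$. We get $\chi u=z+w$, where $\|z\|_{L^\infty_xL^2_t}\lesssim A$ and $w=\I_{t_1}(\chi|u|^2)$. Since $w=\chi u-z$, we have $\|w\|_{L^2_{\ul}}\lesssim A$. Lemma \ref{fresnel} now gives $\|u\|_{L^4_x(I_{y'})L^2_t}\lesssim A+A^2$. Thus $|u|^2$ has norm $O(A^2+A^4)$ in $L^2_x([y-3,y+3])L^1_t$, and Lemma \ref{local}(2) applies.
\end{proof}

The key bilinear estimate is the following. It is proved in Section 6, using only Section 3.

\begin{prop}\label{key}
Let $u,v\in Z(J)$ and $M\ge64$. There is a function $V_M$ with spectrum in $[-M/4,M/4]$ and $\|V_M\|_{L^\infty_{tx}}\lesssim\|v\|_Z$ such that
$$
P_M^\pm\I(u\bar v)=\I\big(\overline{V_M}\,P_M^\pm u\big)+r_M^\pm,\qquad\|r_M^\pm\|_{E_M}\lesssim M^{-1/4}\|u\|_Z\|v\|_Z .
$$
\end{prop}

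Note that $r_M^\pm$ vanishes at $t=0$ and has spectrum in $\pm[M/4,4M]$. We draw two consequences.

\begin{lem}\label{iter}
On $J=[0,1]$ we have
$$
\|S(t)f\|_\X\lesssim\|f\|_{Y_0},\qquad\|\I(u\bar v)\|_\X\lesssim\|u\|_\X\|v\|_Z .
$$
\end{lem}

\begin{proof}
Let $\|u\|_\X=\|v\|_Z=1$, $z=\I(u\bar v)$ and $w=\I(\overline{V_M}P_M^\pm u)$. By Lemma \ref{EM}, $\|w\|_{E_M}\lesssim1$. Apply Lemma \ref{flux}(1) to $w$ with $U=0$, and add $r_M^\pm$ using \eqref{cmp}. For $t\in J$ this gives
$$
\M^\pm_{M,y}(t,P_M^\pm z(t))+\|P_M^\pm z\|_{L^2(J\times I_y)}^2\lesssim\int_0^1\M^\pm_{M,y}(t',P_M^\pm u(t'))\,dt'+M^{-1/2}.
$$
The sum of the right side over $M,\pm$ is $O(1)$, uniformly in $y$. Also $\|Lz\|_{L^\infty_xL^1_t}\le1$, so $\|P_{\le32}z\|_{L^\infty}\lesssim1$ by Lemma \ref{EM}. Hence $\|z(t)\|_{Y_t}\lesssim1$, and $\|z\|_{L^2_{\ul}}\lesssim1$ by Lemma \ref{orth}(2). Corollary \ref{corZ} gives $\|z\|_Z\lesssim1$.

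For $z=S(t)f$, \eqref{cmp} and Lemma \ref{EM} give $\|P_M^\pm z\|_{E_M}+\|P_{\le32}z\|_{L^\infty}\lesssim\|f\|_{Y_0}$. Apply Lemma \ref{flux}(1) to $P_M^\pm z$ with $U=G=0$, and sum in the same way.
\end{proof}

\begin{lem}\label{obs}
Let $u,v\in Z([0,200])$ satisfy $Lu=u\bar v$, with $\|v\|_{Z([0,200])}\le R$. Then
$$
\|u\|_\X\le C(R)\|u\|_{Z([0,200])}.
$$
\end{lem}

\begin{proof}
Normalize $\|u\|_{Z([0,200])}=1$, and let constants depend on $R$. Put $w=P_M^\pm u-r_M^\pm$. By Duhamel's formula and Proposition \ref{key},
$$
Lw=\overline{V_M}\,w+\overline{V_M}\,r_M^\pm,\qquad\|w\|_{L^\infty_xL^2_t}\lesssim1 .
$$
Apply Lemma \ref{flux}(2) and then Lemma \ref{flux}(1), with $U=\overline{V_M}$. We obtain
$$
\sup_{0\le t\le1}\M^\pm_{M,y}(t,P_M^\pm u(t))\lesssim\|P_M^\pm u\|^2_{L^2([0,200]\times[y-2,y+2])}+M^{-1/2}.
$$
Sum this using Lemma \ref{orth}(1). The low frequencies are bounded by \eqref{Zb}.
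\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(1)]
By scaling, let $T=1$. Lemma \ref{obs} with $v=0$ and Corollary \ref{corZ} give
$$
\|S(t)u_0\|_\X\lesssim\|S(t)u_0\|_{Z([0,200])}\lesssim\Lambda_{200}(u_0)^{1/2}.
$$
By Lemma \ref{iter}, the map $u\mapsto S(t)u_0+\I(u\bar u)$ is a contraction on a small ball of $\X$ when $\varepsilon_0$ is small. The fixed points for two data satisfy $\|u-v\|_\X\lesssim\|S(t)(u_0-v_0)\|_\X$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(2)]
Let $u,v$ be solutions on $[0,T)$. Lemma \ref{local}(2), applied to the rescaled free solution, shows that $u_0$ is uniformly locally in $H^{-1/2}$. By Lemma \ref{test}, $u,v\in L^2_{\ul}$ on $[0,T']$ for each $T'<T$. By Proposition \ref{reg} and scaling, $u,v\in L^\infty_xL^2_t([0,T'])$.

Let $t_0$ be the supremum of the times up to which $u=v$, and suppose $t_0<T$. By continuity $u(t_0)=v(t_0)$. Put $\tilde u=\lambda^2u(t_0+\lambda^2t,\lambda x)$, and define $\tilde v$ likewise. Fix $T'\in(t_0,T)$. For small $\lambda$,
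$$
\|\tilde u\|_{L^\infty_xL^2_t([0,200])}\le\lambda\|u\|_{L^\infty_xL^2_t([0,T'])}.
$$
So $\tilde u$ and $\tilde v$ are $O(\lambda)$ in $Z([0,200])$, and hence in $\X$ by Lemma \ref{obs}. Since
$$
\tilde u-\tilde v=\I\big(\tilde u\,\overline{(\tilde u-\tilde v)}\big)+\I\big((\tilde u-\tilde v)\overline{\tilde v}\big),
$$
Lemma \ref{iter} gives $\|\tilde u-\tilde v\|_\X\le O(\lambda)\|\tilde u-\tilde v\|_\X$. For small $\lambda$ we conclude that $u=v$ up to time $t_0+\lambda^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By time reflection it suffices to consider $t\ge0$. From \eqref{cmp} and Lemma \ref{iter},
$$
\Lambda_1(f)^{1/2}\lesssim\|f\|_{Y_0}\lesssim\|f\|_\B .
$$
So uniqueness follows from Theorem \ref{t3}(2).

On $J=[0,1]$ put $\|u\|_E^2=\sum_N\|P_Nu\|_{E_N}^2$. Lemma \ref{EM} and Proposition \ref{key} give
$$
\|S(t)f\|_E\lesssim\|f\|_\B,\qquad\|\I(u\bar v)\|_E\lesssim\big(\|u\|_E+\|u\|_Z\big)\|v\|_Z .
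$$
With Lemma \ref{iter}, this shows that for small $\|u_0\|_\B$ the Duhamel map is a contraction on a small ball of $\X\cap E$. Its fixed point is a Lipschitz function of $u_0\in\B$.

We check continuity in time. Since $\sum_N\sup_t\|P_Nu(t)\|_{(N)}^2<\infty$, it suffices to show that each $P_Nu$ is continuous with values in $L^\infty$. By the equation and \eqref{Zb},
$$
\|P_Nu(t')-P_Nu(t)\|_{L^\infty}\lesssim N^3|t'-t|+N\sup_y\|u\|_{L^2([t,t']\times I_y)}^2 .
$$
The last term tends to $0$ with $|t'-t|$. Indeed, $P_{\le K}u$ is bounded for each $K$, while $\|u-P_{\le K}u\|_{L^2_{\ul}}\to0$ as $K\to\infty$, by Lemma \ref{orth}(2) and $u\in E$.

Finally we remove the smallness. Let $\lambda\le1$ be a power of $2$. For $N\ge2$ we have $P_Nf_\lambda=(P_{N/\lambda}f)_\lambda$, so $\|P_Nf_\lambda\|_{(N)}\le\lambda\|P_{N/\lambda}f\|_{(N/\lambda)}$. Also
$$
\|P_1f_\lambda\|_{L^\infty}\lesssim\lambda^2\sum_{N\le1/\lambda}N\|P_Nf\|_{(N)}\lesssim\lambda\|f\|_\B .
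$$
Thus $\|f_\lambda\|_\B\lesssim\lambda\|f\|_\B$. Conversely, covering long intervals by short ones gives $\|f\|_\B\le C_\lambda\|f_\lambda\|_\B$. Take $\lambda$ to be a small multiple of $(1+R)^{-1}$, and $\delta=\lambda^2$.
\end{proof}

\section{Necessary Conditions and Ill-posedness}

\begin{proof}[Proof of Theorem \ref{t1}]
(1) The regularity statement is Proposition \ref{reg}, rescaled to any compact subinterval of $J$. Now let $s<-\frac12$, $0\le a<\frac12$, and take $\chi\in C_c^\infty$ with $\chi(0)=1$. The sets
$$
\{f\in H^{s,a}:\ \|\chi f\|_{H^{-1/2}}\le n\},\qquad n\in\mathbb N,
$$
are closed. They have empty interior, because the Dirac mass at $0$ lies in $H^{s,a}$ but not in $H^{-1/2}$. Every datum with a solution belongs to one of them, and Baire's theorem applies.

(2) For $n\ge3$ define
$$
\hat g_n(\xi)=-i(\log n)^{-3/4}\,\frac{\psi(\xi)-\psi(n\xi)}{|\xi|}.
$$
Then $\|g_n\|_{H^{s,a}}\lesssim(\log n)^{-1/4}$ for $a\ge\frac12$. Take $\zeta$ as in Lemma \ref{test}, with $\varphi=\zeta(0)^4\not\equiv0$. Since $\hat\varphi(0)>0$,
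$$
\Im\langle g_n,\varphi\rangle=-\pi^{-1}\hat\varphi(0)(\log n)^{1/4}+o(1)\to-\infty .
$$
For large $n$, the right side in Lemma \ref{test} is negative for the datum $u_0+g_n$. So no solution exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(3)]
By scaling, let $T=1$. Proposition \ref{reg} gives $\|u\|_{Z([0,200])}\le C(A)$. In particular $u_0$ is tempered. Lemma \ref{obs} with $v=u$ gives $\|u_0\|_{Y_0}\le C(A)$. Then $\Lambda_1(u_0)\lesssim\|S(t)u_0\|_\X^2\le C(A)$ by Lemma \ref{iter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose $\Lambda_T^*(u_0)\le1$. By \eqref{scal}, $\Lambda^*_{\varepsilon_0^2T}(u_0)\le\varepsilon_0$. Theorem \ref{t3}(1), applied to $u_0$ and $\bar u_0$, gives a solution on $|t|\le\varepsilon_0^2T/200$. Note also that, by \eqref{scal}, if $\Lambda_T^*(u_0)$ is finite for some $T$, then it is at most $1$ for small $T$.

Conversely, let $u$ be a solution on $(-400T,400T)$, and rescale to $T=1$. Apply Lemma \ref{test} from the initial time $-300$, with the translates in $x$ of a fixed $\zeta$ that vanishes near this time and equals $1$ on $[-200,200]\times I_0$. We find that $\|u\|_{L^2_{\ul}}$ on $[-200,200]$ is bounded by an absolute constant. Theorem \ref{t3}(3), applied to $u$ and $\bar u(-t)$, gives $\Lambda_T^*(u_0)\le C_1$ with an absolute constant $C_1\ge1$. Hence $\Lambda^*_{T/C_1^2}(u_0)\le1$.

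These two implications prove the criterion and the formula for $T^*(u_0)$. Whenever a solution exists, Theorem \ref{t3}(2) applies to $u_0$ and $\bar u_0$, and gives uniqueness.
\end{proof}

\section{Bilinear Estimates}

It remains to prove Proposition \ref{key}. We normalize $\|u\|_Z=\|v\|_Z=1$ and fix a dyadic $K$ with $\frac12\sqrt M<K\le\sqrt M$. Define
$$
W=-i\int_0^tLv(t')\,dt',\qquad V=V_M=P_1v+(P_{\le K}-P_1)W .
$$
Since $\|W\|_{L^\infty}\le1$, \eqref{Zb} gives $\|V\|_{L^\infty}\lesssim1$. The spectrum of $V$ lies in $|\xi|\le2K\le M/4$, and $\|V_x\|_{L^\infty}\lesssim K$. We have
$$
r_M^\pm=\I\big([P_M^\pm,\bar V]u\big)+\I P_M^\pm\big(u\,\overline{(v-V)}\big).
$$
The commutator has spectrum in $\pm[M/4,4M]$. Its norm in $L^\infty_xL^2_t$ is $O(K/M)$, since the kernel of $P_M^\pm$ has first absolute moment $O(1/M)$. By Lemma \ref{EM}, the first term is $O(M^{-1/2})$ in $E_M$.

For the second term write $v-V=\sum_{N\ge2}\partial_xa_N$, where
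$$
a_N=\begin{cases}\partial_x^{-1}P_N(v-W),&2\le N\le K,\\ \partial_x^{-1}P_Nv,&N>K.\end{cases}
$$
By \eqref{Zb} and the bound on $W$,
\begin{equation}\label{a1}
\|a_N\|_{L^\infty}\lesssim1,\qquad\|a_N\|_{L^4_{\ul}L^\infty_t}\lesssim N^{-1/4},\qquad\sup_{t,y}\sum_NN\|a_N(t)\|_{L^2(I_y)}^2\lesssim1 .
\end{equation}
Since $L(v-W)=-W_{xx}$, we also have
\begin{equation}\label{a2}
\|La_N\|_{L^\infty}\lesssim N\quad(N\le K),\qquad\|La_N\|_{L^\infty_xL^1_t}\lesssim N^{-1}\quad(N>K).
\end{equation}

Put $u_{N_1}=P_{N_1}u$. The function $P_M^\pm(u_{N_1}\overline{\partial_xa_N})$ vanishes unless
$$
\text{(A)}\quad N_1,N\lesssim M,\qquad\text{or}\qquad\text{(B)}\quad N_1\sim N\gg M .
$$
If $N\le K$, it vanishes unless $N_1\sim M$. All sums below run over these pairs. We estimate the partial sums over $N_1,N\le R$, uniformly in $R$. This suffices, because $P_{\le R}u\;\overline{(P_{\le R}v-V)}$ is bounded in $L^1_{\ul}$ and tends to $u\,\overline{(v-V)}$ in $L^1_{\loc}$.

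The normal form is the identity
$$
2\partial_x(f\,\overline{g_x})=L(f\bar g)-(Lf)\bar g+f\,\overline{Lg}.
$$
We apply it to $f=u_{N_1}$ and $g=a_N$, which are smooth in $x$ and absolutely continuous in $t$. Let $Q=\frac12\partial_x^{-1}P_M^\pm$, an operator of the form $M^{-1}\tilde P_M$, and let $B=\sum Q(u_{N_1}\overline{a_N})$. Then
$$
\sum\I P_M^\pm\big(u_{N_1}\overline{\partial_xa_N}\big)=\big(B-S(t)B(0)\big)-\sum\I Q\big((Lu_{N_1})\overline{a_N}\big)+\sum\I Q\big(u_{N_1}\overline{La_N}\big).
$$
We bound the three terms in $E_M$.

\medskip
\noindent{\bf Part 1.} \emph{The boundary term.} By Lemma \ref{EM}, it is enough to bound $\|B\|_{E_M}$. From \eqref{a1}, $\|u_{N_1}\overline{a_N}\|_{L^4_{\ul}L^2_t}\lesssim N^{-1/4}$. Young's inequality gives
$$
\|B\|_{L^\infty_xL^2_t}\lesssim M^{-3/4}\sum N^{-1/4}\lesssim M^{-3/4}\log M .
$$
Now fix $t$, and note that $\|\cdot\|_{(M)}\lesssim\|\cdot\|_{L^2_{\ul}}$. In case (A), \eqref{Zb} and \eqref{a1} give $\|u_{N_1}\overline{a_N}(t)\|_{L^2_{\ul}}\lesssim N_1^{1/2}$. These pairs contribute $O(M^{-1/2}\log M)$ to $\|B(t)\|_{(M)}$. In case (B), the square sums in \eqref{Zb} and \eqref{a1} and the Cauchy--Schwarz inequality give
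$$
\sup_y\sum_{N_1\sim N}\|u_{N_1}\overline{a_N}(t)\|_{L^1(I_y)}\lesssim1 .
$$
Since $Q$ maps $L^1_{\ul}$ to $L^2_{\ul}$ with norm $O(M^{-1/2})$, these pairs contribute $O(M^{-1/2})$.

\medskip
\noindent{\bf Part 2.} \emph{The term containing $Lu_{N_1}$.} We have $\|Lu_{N_1}\|_{L^\infty_xL^1_t}\lesssim1$. By \eqref{a1} and Lemma \ref{EM},
$$
\sum\big\|\I Q\big((Lu_{N_1})\overline{a_N}\big)\big\|_{E_M}\lesssim M^{-1/2}\sum N^{-1/4}\lesssim M^{-1/2}\log M .
$$

\medskip
\noindent{\bf Part 3.} \emph{The term containing $La_N$.} If $N\le K$, then $N_1\sim M$, and \eqref{a2} gives $\|u_{N_1}\overline{La_N}\|_{L^\infty_xL^2_t}\lesssim N$. By Lemma \ref{EM}, these pairs contribute $O(K/M)=O(M^{-1/2})$. If $N>K$, then \eqref{Zb} and \eqref{a2} give
$$
\|u_{N_1}\overline{La_N}\|_{L^{4/3}_{\ul}L^1_t}\lesssim N_1^{3/4}N^{-1}.
$$
By Lemma \ref{EM}, these pairs contribute at most a constant times
$$
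M^{-1/2}\Big(\sum_{N_1\lesssim M,\ N>K}N_1^{3/4}N^{-1}+\sum_{N\gg M}N^{-1/4}\Big)\lesssim\frac{M^{1/4}}K+M^{-3/4}\lesssim M^{-1/4}.
$$

Adding the three parts, we obtain $\|r_M^\pm\|_{E_M}\lesssim M^{-1/4}$. This proves Proposition \ref{key}, and with it Theorems \ref{t2}--\ref{t4}.\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{BP} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 185--212.

\bibitem{BT} I. Bejenaru and T. Tao, Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation, J. Funct. Anal. 233 (2006), 228--259.

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{Br} H. Brezis, Semilinear equations in $\R^N$ without condition at infinity, Appl. Math. Optim. 12 (1984), 271--282.

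\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{IW} M. Ikeda and Y. Wakasugi, Small data blow-up of $L^2$-solution for the nonlinear Schr\"odinger equation without gauge invariance, arXiv:1111.0178.

\bibitem{IU} T. Iwabuchi and K. Uriya, Ill-posedness for the quadratic nonlinear Schr\"odinger equation with nonlinearity $|u|^2$, Commun. Pure Appl. Anal. 14 (2015), 1395--1405.

\bibitem{KPV91} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KPV93} C. E. Kenig, G. Ponce and L. Vega, Small solutions to nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 255--288.

\bibitem{KPV96} C. E. Kenig, G. Ponce and L. Vega, Quadratic forms for the 1-D semilinear Schr\"odinger equation, Trans. Amer. Math. Soc. 348 (1996), 3323--3353.

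\bibitem{K13} N. Kishimoto, Sharp local well-posedness for the ``good'' Boussinesq equation, J. Differential Equations 254 (2013), 2393--2433.

\bibitem{K19} N. Kishimoto, A remark on norm inflation for nonlinear Schr\"odinger equations, arXiv:1806.10066.

\bibitem{KT} N. Kishimoto and K. Tsugawa, Local well-posedness for quadratic nonlinear Schr\"odinger equations and the ``good'' Boussinesq equation, Differential Integral Equations 23 (2010), 463--493.

\bibitem{KoT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001), 22--35.

\bibitem{LW} Y. Li and Y. Wu, On a quadratic nonlinear Schr\"odinger equation: sharp well-posedness and ill-posedness, arXiv:0910.4537.

\bibitem{MR} L. Molinet and F. Ribaud, Well-posedness results for the generalized Benjamin--Ono equation with small initial data, J. Math. Pures Appl. 83 (2004), 277--311.

\bibitem{OS} S. Oh and A. Stefanov, Local well-posedness for quadratic Schr\"odinger equations in $\R^{1+1}$: a normal form approach, arXiv:1105.1713.

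\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{T} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups, Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{W} Y. Wang, Remark on well-posedness of quadratic Schr\"odinger equation with nonlinearity $u\bar u$ in $H^{-1/4}(\R)$, arXiv:0910.0939.

\end{thebibliography}

\end{document}
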